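\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{bound}{Bound}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\p}{{\rm P}}
\newcommand{\e}{{\rm E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{On the bounds for 2-receiver broadcast channels:\\
short proofs by relabeling and conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nair and Wang proved that two forms of the Nair--El Gamal outer bound,
one with independent auxiliary random variables and one without,
describe the same region. We prove this by renaming the letters of one
auxiliary at random, without computing a joint distribution. The same
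step yields the computable form of the bound.

Assuming a conjecture, Nair and Wang also separated this region from
Marton's inner bound for the binary skew-symmetric channel. We give a
short unconditional proof of that separation, which needs neither
cardinality bounds nor a perturbation analysis.
\end{abstract}

\section{Introduction}
\label{se:intro}

In the broadcast channel of Cover \cite{cov72}, a sender has one message
for each of two receivers.

{\em Definition:} A {\em broadcast channel} is a transition law
$p(y_1,y_2|x)$ on finite alphabets, used without memory. A rate pair
$(R_1,R_2)$ is {\em achievable} if independent uniform messages of these
rates can be delivered to their receivers with error probability tending
to zero. The closure of the set of such pairs is the {\em capacity region}.

Throughout, rates are nonnegative, logarithms are to base $2$, and
auxiliary random variables have finite alphabets of arbitrary size. A
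tuple of auxiliaries is {\em admissible} if it is conditionally
independent of $(Y_1,Y_2)$ given $X$. Three bounds concern us.

\begin{bound}[Marton \cite{mar79}]
\label{bd:mar}
For any $X$ and admissible $(U,V,W)$, a rate pair is achievable if
\begin{align*}
R_1 &\le I(U,W;Y_1), \qquad R_2 \le I(V,W;Y_2),\\
R_1+R_2 &\le \min_{i=1,2} I(W;Y_i)+I(U;Y_1|W)\\
&\qquad +I(V;Y_2|W)-I(U;V|W).
\end{align*}
\end{bound}

\begin{bound}[Nair--El Gamal \cite{nae07}]
\label{bd:ind}
Every achievable pair lies in the region $\cR$ of pairs such that
\begin{align*}
R_1 &\le I(U,W;Y_1), \qquad R_2 \le I(V,W;Y_2),\\
R_1+R_2 &\le I(U,W;Y_1)+I(V;Y_2|U,W),\\
R_1+R_2 &\le I(V,W;Y_2)+I(U;Y_1|V,W)
\end{align*}
for some $X$ and admissible $(U,V,W)$ with $U$ independent of $V$, that
is, with a law of the form $p(u)p(v)p(w,x|u,v)$.
\end{bound}

\begin{bound}[Nair--El Gamal \cite{nae07}]
\label{bd:uv}
Every achievable pair lies in the region $\cR_1$ of pairs such that
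\begin{align*}
R_1 &\le I(U;Y_1), \qquad R_2 \le I(V;Y_2),\\
R_1+R_2 &\le I(U;Y_1)+I(V;Y_2|U),\\
R_1+R_2 &\le I(V;Y_2)+I(U;Y_1|V)
\end{align*}
for some $X$ and admissible $(U,V)$.
\end{bound}

The main theorem of Nair and Wang \cite{naw08} is that
{\em $\cR=\cR_1$ for every channel}. They define a joint mass function by
modular addition, list three of its marginals, and read four information
identities off them. Nair \cite{nai11} later treated a larger bound by the
same method. These are the closest proofs that we know. The proof given
here replaces the calculation by two facts: mutual information is
unaffected by a renaming of letters, and by independent noise.

\begin{remark}
For this theorem it is the argument that becomes simpler; the mechanism is
not new. Our random renaming is Shannon's one-time pad \cite{sha49}, and
restricting it to cyclic shifts gives back the construction of
\cite{naw08}. Proposition~\ref{pr:key} shows that on some channels no
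construction can do without such a pad.
\end{remark}

The other result of \cite{naw08} is that Bounds~\ref{bd:mar} and
\ref{bd:ind} differ for the binary skew-symmetric channel (BSSC), provided
that this channel obeys
\begin{equation}
\label{eq:conj}
I(U;Y_1)+I(V;Y_2)-I(U;V)\le \max_{i=1,2} I(X;Y_i).
\end{equation}
Gohari and Anantharam \cite{goa12} proved the separation by their
perturbation method. Jog and Nair \cite{jon09} then proved
\eqref{eq:conj}, by reducing to binary $U,V$ with $X$ a Boolean function
of them and examining the local maxima case by case. Nair, Wang and Geng
\cite{nwg10} extended it to all binary input channels. We bypass
\eqref{eq:conj} by a weaker inequality that follows from the chain rule
and gives the same sum rate. Its proof is a derivative-free version of an
argument of Anantharam, Gohari and Nair \cite{agn19}; see
Remark~\ref{re:agn}.

Section~\ref{se:outer} proves that $\cR=\cR_1$ and derives the computable
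form of this region. Section~\ref{se:bssc} treats the BSSC.

\section{On the forms of the outer bound}
\label{se:outer}

\subsection{Equality of the two regions}

Let $\cP(U,V)$ be the set of rate pairs obeying the inequalities of
Bound~\ref{bd:uv}. Since $I(V;Y_2|U,W)=I(V,W;Y_2|U,W)$, and likewise for
the other conditional term, the inequalities of Bound~\ref{bd:ind} define
the set $\cP\big((U,W),(V,W)\big)$.

\begin{theorem}
\label{th:main}
For every broadcast channel, $\cR=\cR_1$.
\end{theorem}

\begin{proof}
The preceding sentence gives $\cR\subseteq\cR_1$. Conversely, let $(U,V)$
be admissible, and let $W$ be a uniformly random permutation of the
alphabet of $V$, independent of $(U,V,X,Y_1,Y_2)$.

The triple $(U,W(V),W)$ is admissible, being a function of $(U,V,W)$. As
$W$ sends each fixed letter to a uniform one, $W(V)$ is independent of
$U$. So $\cR$ contains
\begin{align*}
\cP\big((U,W),(W(V),W)\big)
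 &\stackrel{(a)}{=}\cP\big((U,W),(V,W)\big)\\
 &\stackrel{(b)}{=}\cP(U,V).
\end{align*}
Here $(a)$ holds because $(W(V),W)$ and $(V,W)$ determine each other, and
$(b)$ because $W$ is independent of $(U,V,Y_1,Y_2)$.
\end{proof}

This proves the main theorem in full. Nothing below is needed for it.

\subsection{A second description}

Let $\cQ(U,V)$ be the set of rate pairs with
\begin{align*}
R_1 &\le I(U;Y_1), \qquad R_2 \le I(V;Y_2),\\
R_1+R_2 &\le I(U;Y_1)+I(X;Y_2|U),\\
R_1+R_2 &\le I(V;Y_2)+I(X;Y_1|V),
\end{align*}
and let $\cR_2$ be its union over all $X$ and admissible $(U,V)$. The next
lemma is due to \cite{nae07}, where it is proved by a separate modular
calculation. It too is a random renaming, now of the input.

\begin{lemma}
\label{le:alt}
$\cR_1=\cR_2$, and in either region one may require $X$ to be a function
of $(U,V)$.
\end{lemma}

\begin{proof}
By data processing $\cP(U,V)\subseteq\cQ(U,V)$, with equality if $(U,V)$
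determines $X$. Given admissible $(U,V)$, take a uniformly random
permutation $\Pi$ of $\cX$, independent of $(U,V,X,Y_1,Y_2)$, and put
\[
U'=(U,\Pi),\qquad V'=(V,\Pi(X)).
\]
This pair is admissible and determines $X$, so $\cP(U',V')=\cQ(U',V')$.
Each of $\Pi$ and $\Pi(X)$, taken alone, is independent of
$(U,V,X,Y_1,Y_2)$. No term of $\cQ$ involves both auxiliaries, so
$\cQ(U',V')=\cQ(U,V)$.
\end{proof}

\subsection{Alphabet sizes}

For completeness we recall the standard last step
\cite{nae07,naw08}. The Fenchel--Eggleston theorem
\cite[App.~A]{elk11} states that a point in the convex hull of a compact
connected subset of $\mathbb{R}^d$ is a convex combination of at most $d$
points of that subset.

Apply it, with $d=|\cX|+1$, to the image of the simplex of input laws
under the map that records $|\cX|-1$ of the probabilities, $H(Y_1)$ and
$I(X;Y_2)$. It yields a $U$ with at most $|\cX|+1$ letters and with the
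original values of $p(x)$, $H(Y_1|U)$ and $I(X;Y_2|U)$. Treat $V$
symmetrically, and make the new $U,V$ conditionally independent given $X$.
The set $\cQ(U,V)$ is unchanged. Hence $\cR$ is the union of the sets
$\cQ(U,V)$ over $|\mathcal{U}|,|\mathcal{V}|\le|\cX|+1$.

If $X$ is to be a function of $(U,V)$, let $\Pi$ in Lemma~\ref{le:alt}
range over cyclic shifts only, which does not affect the proof. Then
$|\cX|(|\cX|+1)$ letters suffice for each auxiliary.

\subsection{Why a pad is needed}

The Blackwell channel has $X=(Y_1,Y_2)\in\{00,01,11\}$. Taking $X$
uniform, $U=Y_1$ and $V=Y_2$ shows that $\cR_1$ reaches the sum rate
$\log 3$. In Bound~\ref{bd:ind} this rate can be reached only if $W$ is
a key.

\begin{proposition}
\label{pr:key}
Suppose that $(U,V,W,X)$ attains $R_1+R_2=\log 3$ in Bound~\ref{bd:ind}
for the Blackwell channel. Then $W$ is independent of $X$, the pair
$(U,W)$ determines $Y_1$, the pair $(V,W)$ determines $Y_2$, and
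$H(W)\ge I(Y_1;Y_2)>0$.
\end{proposition}

\begin{proof}
With $A=(U,W)$, the first sum rate constraint gives
\begin{align*}
\log 3&\le I(A;Y_1)+H(Y_2|A)\\
&=H(X)-I(A;Y_2|Y_1)-H(Y_1|A,Y_2).
\end{align*}
So $X$ is uniform and both subtracted terms vanish. Thus $A$ has the same
law under the inputs $00$ and $01$, and disjoint supports under $01$ and
$11$. It follows that $A$ determines $Y_1$. Symmetrically, $(V,W)$ has the
same law under $01$ and $11$, and determines $Y_2$. Hence $W$ has the same
law under all three inputs. Finally, since $I(U;V)=0$,
\[
H(W)\ge I(U;V|W)\ge I(Y_1;Y_2|W)=I(Y_1;Y_2),
\]
and the two outputs are dependent when $X$ is uniform.
\end{proof}

\section{The binary skew-symmetric channel}
\label{se:bssc}

The BSSC \cite{hap79} has binary input and outputs. If $X=0$, then $Y_2=0$
and $Y_1$ is a fair bit. If $X=1$, then $Y_1=1$ and $Y_2$ is a fair bit.

\subsection{The sum rate of Marton's bound}

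The following lemma takes the place of \eqref{eq:conj}. It holds for every
channel with $\cX=\{0,1\}$. Put
\[
\Delta=\max_{p(x)}\,\big|I(X;Y_1)-I(X;Y_2)\big|
\]
and, for admissible $(U,V)$,
\begin{align*}
J&=I(U;Y_1)+I(V;Y_2)-I(U;V)\\
&\qquad-\tfrac12 I(X;Y_1)-\tfrac12 I(X;Y_2).
\end{align*}

\begin{lemma}
\label{le:bin}
If $X$ is binary, then $J\le\Delta/2$.
\end{lemma}

\begin{proof}
Fix the alphabets of $U$ and $V$. Among the laws $p(u,v,x)$ that maximize
$J$, choose one with the least $H(X)$; it exists by compactness. If $U$ is
independent of $X$, then $I(U;Y_1)=0$ and
\[
J\le \tfrac12 I(X;Y_2)-\tfrac12 I(X;Y_1)\le\Delta/2 .
\]
The case of $V$ independent of $X$ is symmetric. We show that one of these
two cases must occur.

Suppose not. Some letter $u_0$ then has different probabilities under
$X=0$ and $X=1$, so an affine function $f$ of the indicator of $u_0$
satisfies $\e[f(U)|X]=X$. Likewise there is a $g$ with $\e[g(V)|X]=X$. For
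a small $\epsilon>0$, draw a bit $S$ from $U$ alone and a bit $T$ from $V$
alone, with
\begin{align*}
\p(S=1|U)&=\tfrac12+\epsilon f(U),\\
\p(T=1|V)&=\tfrac12+\epsilon g(V).
\end{align*}
Given $X$, each bit equals $1$ with probability $\frac12+\epsilon X$.
Hence $I(S;X)>0$, and $I(S;Y_i)=I(T;Y_i)$ for $i=1,2$.

Conditioning on $S$ or $T$ leaves $(U,V)$ admissible for the same channel.
Let $J_S$ and $J_T$ be $J$ with every term conditioned on $S$ and on $T$,
respectively. Since $S$ is drawn from $U$, the chain rule gives
\begin{align*}
I(U;Y_1)-I(U;Y_1|S)&=I(S;Y_1),\\
I(V;Y_2)-I(V;Y_2|S)&=I(S;V)-I(S;V|Y_2),\\
I(U;V)-I(U;V|S)&=I(S;V),\\
I(X;Y_i)-I(X;Y_i|S)&=I(S;Y_i).
\end{align*}
From these and their mirror images for $T$,
\begin{align*}
J-J_S&\le\tfrac12 I(S;Y_1)-\tfrac12 I(S;Y_2),\\
J-J_T&\le\tfrac12 I(T;Y_2)-\tfrac12 I(T;Y_1).
\end{align*}
The right sides add up to zero, so one of them is nonpositive; say
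$J\le J_S$. Now $J_S$ is an average, with positive weights, of the values
of $J$ at the two laws $p(u,v,x|S=s)$. Both laws are therefore maximizers.
Since $H(X|S)<H(X)$, one of them has a smaller input entropy, contrary to
our choice.
\end{proof}

\begin{remark}
\label{re:agn}
The statement of Lemma~\ref{le:bin} is not new. It follows from
\eqref{eq:conj}, and also from the bound
$|\mathcal{U}|+|\mathcal{V}|\le|\cX|+1$ of \cite{agn19}. As we recall that
proof, it pairs functions of $U$ and $V$ with equal conditional means given
$X$, and uses them as perturbations in a second derivative test. We have
borrowed the pairing. Turning the two functions into bits lets the chain
rule replace the derivatives.
\end{remark}

Apply Lemma~\ref{le:bin} given each value of $W$ in Bound~\ref{bd:mar},
and bound the minimum there by the average. Since
$I(W;Y_i)+I(X;Y_i|W)=I(X;Y_i)$, every pair in Marton's region satisfies
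\begin{equation}
\label{eq:sum}
R_1+R_2\le\tfrac12\max_{p(x)}\big[I(X;Y_1)+I(X;Y_2)\big]+\tfrac12\Delta .
\end{equation}
For the BSSC this is the expression reached in \cite{jon09}, and we
evaluate it as they do. Let $h$ be the binary entropy function,
$\eta=\p(X=0)$, and $c(\eta)=h(\eta/2)-\eta$. Then
\[
I(X;Y_1)=c(\eta),\qquad I(X;Y_2)=c(1-\eta).
\]
The sum of these is concave and symmetric about $\frac12$, so its maximum
is $2c(\frac12)$, where $c(\frac12)=0.31127\ldots$ Their difference
$d(\eta)$ vanishes at $0$ and $1$, satisfies $d(1-\eta)=-d(\eta)$, and has
\[
d'(\eta)=\tfrac12\log\Big(1+\frac{2}{\eta(1-\eta)}\Big)-2 .
\]
Thus $|d|$ is largest where $\eta(1-\eta)=\frac{2}{15}$, which gives
$\Delta=0.10072\ldots$ By \eqref{eq:sum}, {\em the sum rate in Marton's
region for the BSSC is at most $0.36164\ldots$}

\subsection{A point of the outer bound}

We use the auxiliaries found in \cite{jon09}. Let $X$ be uniform, and let
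$U,V$ be bits, conditionally independent given $X$, with
\begin{align*}
\p(U=1|X=0)&=\p(V=1|X=1)=1,\\
\p(U=1|X=1)&=\p(V=1|X=0)=\tfrac14 .
\end{align*}
Then $\p(U=1)=\frac58$ and $\p(X=0|U=1)=\frac45$, while $U=0$ forces $X=1$.
By this and the symmetry of the channel,
\begin{align*}
I(U;Y_1)=I(V;Y_2)&=h(\tfrac14)-\tfrac58h(\tfrac25)>0.204,\\
I(X;Y_2|U)=I(X;Y_1|V)&=\tfrac58\,c(\tfrac15)>0.168 .
\end{align*}
So $(0.186,0.186)\in\cQ(U,V)$, and this pair belongs to $\cR$ by
Lemma~\ref{le:alt} and Theorem~\ref{th:main}. Its sum rate is $0.372$.
{\em Bounds~\ref{bd:mar} and \ref{bd:ind} therefore differ for the BSSC.}

\section{Conclusion}
\label{se:concl}

Independence of the auxiliaries costs nothing in the Nair--El Gamal bound,
because one of them can be renamed at random and the renaming stored in
$W$. Renaming the input instead leads to the computable form. For the
BSSC, conditioning on a noisy bit of either auxiliary is enough to
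separate this bound from Marton's. We have not reproved \eqref{eq:conj},
which the separation does not require.

\end{document}
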